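# Truncating a linear matroid by deleting rows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lokshtanov, Misra, Panolan and Saurabh showed that the $k$-truncation of a linear matroid over a finite field or $\mathbb Q$ can be represented over $\mathbb F(X)$ in deterministic polynomial time. We give a short proof that works for every field. Multiply the input by a suitable invertible Vandermonde matrix and keep the first $k$ rows. An automorphism carries each row to the next, so once one row is redundant, all later rows are too. The same lemma gives the sharp folded Wronskian criterion and a truncation with entries of degree less than $n$.

## 1. The theorem

Throughout, $M$ is an $n\times m$ matrix over a field $\mathbb F$, and $1\le k\le n$. Rows are numbered from $0$. We write $M[I]$ for the submatrix with column set $I$.

A $k\times m$ matrix $N$ over an extension of $\mathbb F$ is a *$k$-truncation* of $M$ if

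$$\operatorname{rank}N[I]=\min\bigl(k,\operatorname{rank}M[I]\bigr)\qquad\text{for every }I.$$

Equivalently, $I$ is independent in $N$ exactly when it is independent in $M$ and $|I|\le k$.

As in [1], we read column $j$ of $M$ as the polynomial

$$P_j(Y)=\sum_{t=0}^{n-1}M_{tj}\,Y^t .$$

**Theorem 1.** *For every field $\mathbb F$, the matrix*

$$M_k=\Bigl(P_j\bigl(X^{1+i\cdot nk}\bigr)\Bigr)_{0\le i<k,\ 1\le j\le m}$$

*is a $k$-truncation of $M$ over $\mathbb F(X)$. It can be written down in deterministic polynomial time, with no arithmetic in $\mathbb F$. Given $M_k$, any set of its columns can be tested for independence with $O(nk^2)$ operations in $\mathbb F$.*

This contains the main theorem of Lokshtanov, Misra, Panolan and Saurabh [1, Theorem 1.1]. There $\mathbb F$ is finite or $\mathbb Q$, the matrix $M$ has rank $n$, and the test takes $O(n^2k^3)$ operations.

### Previous proofs

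**The original proof** [1] splits on the characteristic. In characteristic zero or greater than $n$, it cites the classical Wronskian criterion. Otherwise it uses the folded Wronskian $(P_j(\alpha^iX))$, which Guruswami and Kopparty [6] had analysed for primitive $\alpha$. It extends their criterion to $\alpha$ of order greater than $(n-1)(k-1)$, by an induction involving cofactors and a functional equation. It then finds $\alpha$ with algorithms of Shoup and Shparlinski, enlarging $\mathbb F$ if necessary.

Two shorter routes come from the theory of rank condensers. See [5] for the connection with [1], and [8] for a recent account of both constructions.

- **Forbes and Shpilka** [3] (see also [4]) show that order at least $n$ suffices. They isolate an extreme term of the determinant and recognize a Vandermonde determinant in its coefficient. Bostan and Dumas [7] treat the classical Wronskian similarly. This route still needs a search for $\alpha$, and an extension when $\mathbb F$ is small.
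- **Gabizon and Raz** [2] use the matrix $(P_j(X^i))_{1\le i\le k}$, which works over every field. This is the simplest earlier route to the main theorem that I know. One changes basis so that the polynomials have distinct degrees, and expands the determinant over permutations. A rearrangement argument then shows that exactly one term has the largest degree. The entries have degree up to $k(n-1)$.

### What is new

The contribution is the proof. Both routes above find a term of a determinant that cannot cancel. We avoid that task by considering $n$ rows instead of $k$. The rank of $n$ rows is evident, and symmetry transfers the information to the first $k$. Taking $\alpha$ to be an indeterminate then removes the search for $\alpha$, the field extension and the case distinction.

The ingredients are classical: the Vandermonde matrix, the stabilization of a Krylov sequence, and Kronecker substitution. Stabilization under a field automorphism appears, for example, in Augot, Loidreau and Robert [9, §2.2]. There the final rank is identified by a separate descent argument, which assumes that $\mathbb F$ is the whole fixed field. That assumption fails for the automorphism used in Theorem 1, and the Vandermonde matrix makes descent unnecessary. I have not found this proof of the truncation theorem, or of the folded Wronskian criterion, in the literature.

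## 2. The proof

**Lemma 2.** *Let $L\supseteq\mathbb F$ be a field, and let $\sigma$ be an automorphism of $L$ that fixes $\mathbb F$ pointwise. Let $x\in L$, put $x_i=\sigma^i(x)$, and suppose that $x_0,\dots,x_{n-1}$ are distinct. Then $(P_j(x_i))_{0\le i<k,\ 1\le j\le m}$ is a $k$-truncation of $M$.*

*Proof.* Fix $I$ and let $r=\operatorname{rank}M[I]$, which is the same over $L$ as over $\mathbb F$. Put $R_i=(P_j(x_i))_{j\in I}$ for $i\ge0$, so that $\sigma(R_i)=R_{i+1}$. The rows $R_0,\dots,R_{n-1}$ form the product of the invertible Vandermonde matrix $(x_i^{\,t})_{0\le i,t<n}$ with $M[I]$. Hence they have rank $r$.

If $R_0,\dots,R_{k-1}$ are independent, their rank is $k\le r$, as required. Otherwise $R_s=\sum_{i<s}c_iR_i$ for some $s<k$ and some $c_i\in L$. Applying $\sigma^u$ gives

$$R_{s+u}=\sum_{i<s}\sigma^u(c_i)\,R_{i+u}\qquad(u\ge0).$$

So every row from $R_s$ on is a combination of earlier rows. The first $k$ rows therefore span all the rows, and their rank is $r<k$. ∎

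*Proof of Theorem 1.* Apply the lemma with $L=\mathbb F(X,Z)$, $x=X$, and $\sigma\colon X\mapsto ZX,\ Z\mapsto Z$. The points $x_i=Z^iX$ are distinct, so $B=(P_j(Z^iX))_{0\le i<k,\ 1\le j\le m}$ is a $k$-truncation.

The substitution $Z=X^{nk}$ turns $B$ into $M_k$. Every minor of $B$ is a polynomial of degree less than $nk$ in $X$. The substitution sends the monomials $X^aZ^b$ with $0\le a<nk$ to distinct monomials $X^{a+b\cdot nk}$. Hence the same minors vanish in $B$ and in $M_k$, and $M_k$ is a $k$-truncation too.

Each entry of $M_k$ has degree less than $n^2k^2$ and at most $n$ terms, whose coefficients are copied from $M$. This gives the construction time.

Finally, suppose we are given $\ell$ columns of $M_k$. If $\ell>k$, they are dependent. If $\ell\le k$, they are independent exactly when the corresponding columns of $M$ are. Those columns are the coefficient vectors of the entries $P_j(X)$ in the top row of $M_k$. Gaussian elimination tests them in $O(n\ell^2)\subseteq O(nk^2)$ operations. ∎

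This completes the proof of the main theorem. Nothing below is needed for it.

## 3. Two more uses of the lemma

### The folded Wronskian

The main technical result of [1] is a special case of Lemma 2. We obtain it with the sharp hypothesis of [3].

**Corollary 3.** *Let $\alpha\in\mathbb F^*$ have multiplicative order at least $n$, possibly infinite. Then $(P_j(\alpha^iX))_{0\le i<k,\ 1\le j\le m}$ is a $k$-truncation of $M$. In particular, $k$ polynomials of degree less than $n$ are independent over $\mathbb F$ if and only if $\det(P_j(\alpha^iX))\ne0$.*

*Proof.* Take $L=\mathbb F(X)$, $x=X$ and $\sigma\colon X\mapsto\alpha X$ in Lemma 2. ∎

Theorem 1.2 of [1] assumes order greater than $(n-1)(k-1)$, which implies order at least $n$ when $k\ge2$. Its cases $k=1$ and $k>n$ are trivial. The bound $n$ cannot be lowered: if $\alpha$ has order $d<n$, then $1$ and $Y^d$ give determinant zero.

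### Entries of degree less than $n$

The running times for representative families in [1] use entries of degree less than $n$. The lemma gives this as well. Unlike the proof in [1], the following keeps the coefficients in $\mathbb F$ even when $\mathbb F$ is small.

For small fields we use one external result, which is also used in [1]. Shoup [10, Theorem 4.1] showed that, given $\mathbb F_q$ of characteristic $p$, an irreducible polynomial of degree $n$ over $\mathbb F_q$ can be found deterministically in time polynomial in $p$, $\log q$ and $n$.

**Corollary 4.** *Let $\mathbb F$ be $\mathbb Q$ or a finite field. In deterministic polynomial time one can compute a $k$-truncation of $M$ over $\mathbb F(X)$ whose entries are polynomials of degree less than $n$. Its top row is $(P_j(X))_j$, so the independence test of Theorem 1 applies.*

*Proof.* For $\mathbb Q$, use Corollary 3 with $\alpha=2$.

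Let $\mathbb F=\mathbb F_q$ with $q>n^2$. An element of order less than $n$ is a root of $Y^d-1$ for some $1\le d<n$, so there are fewer than $n^2$ such elements. Try $n^2$ nonzero elements, computing $n$ powers of each. This finds an $\alpha$ for Corollary 3.

Now let $q\le n^2$. Find an irreducible $f$ of degree $n$ by Shoup's algorithm. By repeated squaring, compute the remainders

$$N_{ij}=P_j\bigl(X^{q^i}\bigr)\bmod f\qquad(0\le i<k),$$

and regard $N$ as a matrix over $\mathbb F(X)$. Each column of $N$ is the image of the corresponding column of $M$ under one fixed $\mathbb F$-linear map. Hence

$$\operatorname{rank}N[I]\le\min(k,\operatorname{rank}M[I]).$$

For the reverse inequality, take $L=\mathbb F[X]/(f)$ and $\sigma(y)=y^q$, and let $x$ be the class of $X$. Then $x_0,\dots,x_{n-1}$ are the $n$ distinct roots of $f$, and $N$ reduces modulo $f$ to the matrix of Lemma 2. A minor that is nonzero modulo $f$ is nonzero, which gives the reverse inequality. ∎

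The matrix over $L$ in the last case is the Moore matrix familiar from Gabidulin codes [9]. If one allows an extension of $\mathbb F$, as the proof in [1] does, Shoup's algorithm is unnecessary. Exhaustive search finds an extension whose size lies in $(n^2,n^4]$, and the second case applies.

## 4. Comparison

| Proof | Why independence is preserved | Requirement on the field |
|---|---|---|
| Original [1] | Classical Wronskian theorem, or cofactor induction and a functional equation | Split by characteristic; element of large order; extension if small |
| Forbes–Shpilka [3] | Isolate an extreme term and compute its coefficient | Element of order at least $n$; extension if small |
| Gabizon–Raz [2] | Echelon basis, permutation expansion and rearrangement | None |
| Section 2 | One redundant row makes all later rows redundant | None |

The Gabizon–Raz argument is already short, so the gain over it lies in what must be checked more than in line count. Our proof chooses no basis, identifies no leading term and needs no extremal argument. Minors enter only through the crude degree bound in the final substitution. The same lemma also gives the folded Wronskian criterion and the degree bound $n-1$ used in [1], neither of which the Gabizon–Raz matrix provides.

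The single formula of Theorem 1 has larger degree, $O(n^2k^2)$, although its entries still have at most $n$ terms. Corollary 4 removes this cost for all the fields in the original theorem.

## References

1. D. Lokshtanov, P. Misra, F. Panolan and S. Saurabh, *Deterministic truncation of linear matroids*, arXiv:1404.4506 (2014). Journal version: ACM Trans. Algorithms 14 (2018). Theorem numbers and the description of the proof refer to the 2014 version. The journal version also credits [3].
2. A. Gabizon and R. Raz, *Deterministic extractors for affine sources over large fields*, Combinatorica 28 (2008), 415–440.
3. M. A. Forbes and A. Shpilka, *On identity testing of tensors, low-rank recovery and compressed sensing*, STOC 2012; ECCC TR11-147.
4. M. A. Forbes, R. Saptharishi and A. Shpilka, *Pseudorandomness for multilinear read-once algebraic branching programs, in any order*, arXiv:1309.5668 (2013).
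5. M. A. Forbes and V. Guruswami, *Dimension expanders via rank condensers*, arXiv:1411.7455 (2014).
6. V. Guruswami and S. Kopparty, *Explicit subspace designs*, FOCS 2013; Combinatorica 36 (2016).
7. A. Bostan and P. Dumas, *Wronskians and linear independence*, Amer. Math. Monthly 117 (2010), 722–727.
8. Z. Guo, R. Raj, C. Shangguan and Z. Zhang, *Explicit rank extractors and subspace designs via function fields, with applications to strong blocking sets*, arXiv:2604.13431 (2026).
9. D. Augot, P. Loidreau and G. Robert, *Generalized Gabidulin codes over fields of any characteristic*, arXiv:1703.09125 (2017).
10. V. Shoup, *New algorithms for finding irreducible polynomials over finite fields*, Math. Comp. 54 (1990), 435–447.
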